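\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,tikz-cd,geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{mainthm}{Main Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\ol}{\overline}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\colim}{colim}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\diag}{diag}

\title{Pullbacks of Fibrations with Arbitrary Fibre over Connected Sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the pullback of a fibration of Poincar\'e Duality complexes over a connected sum splits as a connected sum with a generalised gyration. The fibre may have any dimension, provided it is null homotopic over the punctured base and the primes up to an explicit bound are inverted. For sphere fibres this removes the connectivity and cohomological hypotheses from a theorem of Chenery and Theriault. In that case we also compute the twisting of the gyration, and show that every odd prime they invert to remove the twisting is needed.
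\end{abstract}

\maketitle

\section{Introduction}

A connected sum is formed inside a small disc, but the preimage of that disc under a fibration need not be small. Let $F\xrightarrow{\alpha}E\xrightarrow{g}M$ be a homotopy fibration of Poincar\'e Duality complexes of dimensions $d$, $m=n+d$ and $n$. For a second $n$-dimensional Poincar\'e Duality complex $N$, pulling back along the collapse map gives a diagram
\[
\begin{tikzcd}
F\arrow[r,"\alpha_N"]\arrow[d,equal] & E_N\arrow[r]\arrow[d] & M\#N\arrow[d]\\
F\arrow[r,"\alpha"] & E\arrow[r,"g"] & M.
\end{tikzcd}
\]
We ask when $E_N\simeq E\#X$ for some $X$, and how $X$ can be read off from the fibration.

Jeffrey and Selick \cite{JS} showed that for bundles of manifolds the homology of $E_N$ always splits in this way, although the space need not. Chenery \cite{Che} obtained a rational splitting after looping, when $\alpha$ is null homotopic and neither $H^*(E;\Q)$ nor $H^*(M;\Q)$ is generated by one element. For smooth circle bundles with $\alpha$ null homotopic, Duan \cite{Dua} and Galaz-Garc\'ia and Reiser \cite{GR} found a splitting in which $X$ is a gyration, the result of a surgery on $N\times S^1$. Other sphere fibrations were studied in \cite{BG,HT1,HT2}.

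The closest earlier result is the Main Theorem of Chenery and Theriault \cite{CT}. There $F=S^{2k-1}$, the map $\alpha$ is null homotopic, $N$ is simply-connected, and $M$ is $(2k-1)$-connected with $H_{2k}(M)$ free. If this group has rank greater than one, they also require that $n>4k$ and that certain rational cup squares vanish. They prove that $E_N\simeq E\#\G^{2k}_{t_\delta}(N)$ for a gyration twisted by some undetermined $\delta\in\pi^S_{2k-1}$. The twisting disappears on inverting the primes that divide the order of $\pi^S_{2k-1}$. We remove these conditions on $M$, determine $\delta$, and replace the sphere by an arbitrary fibre.

The summand $X$ is as follows. Write $N=\ol N\cup_{f_N}D^n$ and $\ol N\rtimes F=(\ol N\times F)/(\ast\times F)$. For a map $\rho:S^{m-1}\to S^{n-1}\rtimes F$ of degree one, set
\[
\G^F_\rho(N)=(\ol N\rtimes F)\cup_{(f_N\rtimes1)\circ\rho}D^m.
\]
When $F$ is a sphere these are the gyrations of \cite{CT}.

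\subsection*{Assumptions}
Fix a subring $R\subseteq\Q$. If $R=\Z$, Poincar\'e Duality complexes are finite, connected and oriented, with any fundamental group, and fibrations are oriented. If $R\neq\Z$, we work $R$-locally: a Poincar\'e Duality complex is a connected nilpotent $R$-local space whose $R$-homology is finitely generated and satisfies duality, spheres and cells are local, and $M$ and $N$ are simply-connected. In both cases $\pi^S_q$ denotes the $q$-th stable stem tensored with $R$.

Let $\wh E$ be the restriction of $E$ to $\ol M$. We assume that:
\begin{itemize}
\item[(A1)] the fibre inclusion $\wh\alpha:F\to\wh E$ is null homotopic;
\item[(A2)] $d<\ell(n-2)$ for some integer $\ell\geq1$ such that $\ell!$ is invertible in $R$.
\end{itemize}
At a prime $p$, condition (A2) reads $d<(p-1)(n-2)$. Rationally it says only that $n\geq3$. Condition (A1) often follows from $\alpha$ being null homotopic (Lemma~\ref{lem:null}), and over a simply-connected base it is necessary for part (ii) below (Remark~\ref{rem:necessary}).

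\begin{mainthm}
Under the Assumptions there is a degree one map $\rho:S^{m-1}\to S^{n-1}\rtimes F$ such that, for every $N$:
\begin{itemize}
\item[(i)] $E_N\simeq E\#\G^F_\rho(N)$, by an equivalence that turns $E_N\to E$ into the collapse map;
\item[(ii)] the fibre inclusion $\alpha_N$ is null homotopic;
\item[(iii)] $\Omega(M\#N)\simeq F\times\Omega(E\#\G^F_\rho(N))$.
\end{itemize}
\end{mainthm}

Now let $F=S^{2k-1}$. Let $\xi$ be the stable class of $g$ and let $\nu_M$ be the Spivak normal fibration of $M$. A based null homotopy of $\alpha$ projects to a map $S^{2k-1}\to\Omega M$. The classes $s\in\pi_{2k}(M)$ obtained in this way are those with $\partial s=1\in\pi_{2k-1}(F)$. A stable spherical fibration $\omega$ over $M$ restricts along $s$ to a class $\langle\omega,s\rangle\in\pi^S_{2k-1}$. Put
\[
\Delta=\{\langle\xi-\nu_M,s\rangle\mid s\in\pi_{2k}(M),\ \partial s=1\}.
\]

\begin{thm}\label{thm:sphere}
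Let $F=S^{2k-1}$ with $\alpha$ null homotopic. Suppose that $n\geq2k+2$, which is automatic if $M$ is simply-connected and $M\not\simeq S^{2k}$.
\begin{itemize}
\item[(i)] For every $\delta\in\Delta$ and every $N$, the conclusions of the Main Theorem hold with the gyration $\G^{2k}_{t_\delta}(N)$.
\item[(ii)] Let $M$ be $(2k-1)$-connected. Suppose either that $R=\Z$ and $N=(S^1)^n$, or that $\frac12\in R$, $n$ is even and $N=(S^2)^{n/2}$. If $E_N\simeq E\#\G^{2k}_{t_\delta}(N)$, then $a\delta\in\Delta$ for some unit $a\in R$.
\end{itemize}
\end{thm}

So in the situation of part (ii), the untwisted gyration serves for all $N$ exactly when $0\in\Delta$. We deduce that none of the odd primes inverted in \cite{CT} can be omitted. We also deloop Chenery's rational splitting, and split principal bundles at all regular primes. We do not know whether (A2) can be dropped for general fibres over a simply-connected base.

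When $\ell=1$, a splitting is what general position predicts, and this is the range of Klein's uniqueness theorem for Poincar\'e embeddings \cite{K2}. For $\ell>1$ the fibre may be much larger than the base, and there are higher obstructions. We remove them one Goodwillie layer at a time, using duality both in $E$ and in $F$. The first layer is the obstruction theory of Klein and Williams \cite{KW}. Maps such as $\rho$ are the unstable normal invariants of Williams \cite{Wil}. For embeddings in a disc, Klein \cite{K3} studied them using the Goodwillie tower and described the effect of changing a null homotopy. The use of duality to remove terms in order of bracket length goes back to Stasheff \cite{Sta}.

Section~\ref{sec:prelim} collects definitions and a duality lemma. Section~\ref{sec:pullbacks} expresses $E_N$ as a pushout, and Section~\ref{sec:section} constructs the section of $\wh E\to E$ on which the splitting depends. The twisting is studied in Section~\ref{sec:twist}. Both theorems are proved in Section~\ref{sec:proof}, with applications following in Section~\ref{sec:apps}. Appendix~\ref{app} contains two lemmas on the Goodwillie tower.

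\section{Connected Sums, Gyrations and Duality}\label{sec:prelim}

Throughout, pushouts, fibres and sections are meant in the homotopy invariant sense.

\subsection{Connected Sums}
A Poincar\'e Duality complex $X$ of dimension $n\geq3$ can be written as $\ol X\cup_{f_X}D^n$, where $(\ol X,S^{n-1})$ is a Poincar\'e pair. This is \cite[Theorem 2.4]{Wal}; in the simply-connected local case it follows from a homology decomposition. As in \cite[Lemma 2.1]{CT}, we take $M\#N$ to be the pushout of $f_M$ and $f_N$. The collapse map sends $\ol N$ into the disc $D^n\subset M$.

\subsection{Gyrations}
Put $A=S^{n-1}\rtimes F=S^{n-1}\wedge F_+$. A map $\rho:S^{m-1}\to A$ has \emph{degree one} if its Hurewicz image is $[S^{n-1}]\times[F]$.

\begin{lem}\label{lem:PD}
If $n\geq3$ and $\rho$ has degree one, then $\G^F_\rho(N)$ is an $m$-dimensional Poincar\'e Duality complex.
\end{lem}

\begin{proof}
This is a construction of Browder; compare \cite{K3}. Let $C=A\cup_\rho D^m$, which is simply-connected. The pushout of $D^n\times F\leftarrow S^{n-1}\times F\to C$ is $C/A=S^m$. Its fundamental class restricts to that of $D^n\times F$, as $\rho$ has degree one. By the five lemma, $(C,S^{n-1}\times F)$ is a Poincar\'e pair. Gluing it to the Poincar\'e pair $(\ol N\times F,S^{n-1}\times F)$ gives $\G^F_\rho(N)$.
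\end{proof}

Suppose $F=S^{2k-1}$ and $n\geq2k+2$. Then $A\simeq S^{n-1}\vee S^{m-1}$, and a degree one map $\rho$ is determined by its composite with the projection $\pr:A\to S^{n-1}$, which is a stable class. In \cite[Section 2.2]{CT} the top cell of $\G^{2k}_{t_\delta}(N)$ is attached using the degree one map with projection $-\delta$. Thus
\begin{equation}\label{eq:compare}
\G^{2k}_{t_\delta}(N)=\G^F_\rho(N)\qquad\text{where }\pr\circ\rho=-\delta.
\end{equation}

\subsection{Duality}
For a parametrised spectrum $\D$ over $X$, let $\Gamma(X,X';\D)$ be the spectrum of sections vanishing on $X'$. For $x\in X$ and a spectrum $V$, let $x_!V$ be the parametrised spectrum induced from $x$. Its fibre at $x$ is $\Omega X_+\wedge V$, its colimit is $V$, and there is a projection formula $\D\wedge x_!V\simeq x_!(\D_x\wedge V)$. The following is a form of duality due to Klein \cite{K1}. We include a proof to cover the local case.

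\begin{lem}\label{lem:duality}
Let $X=\ol X\cup D^m$ be a Poincar\'e Duality complex, simply-connected if $R\neq\Z$, and let $x\in D^m$. For every $R$-local spectrum $V$, the composite
\[
\Sigma^{-m}V\to\Sigma^{-m}(x_!V)_x\simeq\Gamma(X,\ol X;x_!V)\to\Gamma(X;x_!V)
\]
is an equivalence.
\end{lem}

\begin{proof}
As $X$ has finitely many cells, both ends preserve colimits in $V$. So it is enough to treat the $R$-local sphere spectrum $\Sp$. Both ends are then bounded below, so we may smash with $HR$, which amounts to taking $V=HR$. For a bounded below parametrised $HR$-module $\D$, the cap product with $[X]$ is an equivalence $\Gamma(X;\D)\to\Sigma^{-m}\colim_X\D$, because on each Postnikov layer of $\D$ it is duality with local coefficients. On sections supported in the top cell it is the inclusion of $\Sigma^{-m}\D_x$. Finally, $V\to\colim_Xx_!V$ is an equivalence.
\end{proof}

In particular $x\mapsto\Sigma^m\Gamma(X;x_!\Sp)$ is a stable spherical fibration. This is the Spivak fibration $\nu_X$. We normalise stable spherical fibrations to have fibre $\Sp$. The Thom spectrum of $\nu_X$ is then $\Sigma^m\Gamma(X;\Sp)$, and the unit section gives a map $S^m\to X^{\nu_X}$ that hits a generator of $H_m$.

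\section{Properties of the Pullbacks $\wh E$ and $E_N$}\label{sec:pullbacks}

We first record when (A1) holds. A fibre inclusion is null homotopic exactly when the connecting map from the loops on the base has a right homotopy inverse.

\begin{lem}\label{lem:null}
Suppose $\alpha$ is null homotopic. Then so is $\wh\alpha$ in each of the following cases:
\begin{itemize}
\item[(i)] $\Omega\ol M\to\Omega M$ has a right homotopy inverse;
\item[(ii)] $d\leq n-2$;
\item[(iii)] $F$ is a product of spheres, each of dimension at most $n-2$.
\end{itemize}
\end{lem}

\begin{proof}
Let $s:F\to\Omega M$ be a right inverse of the connecting map. In cases (i) and (ii) it lifts to $\Omega\ol M$, in the latter because $\Omega\ol M\to\Omega M$ is $(n-2)$-connected. In case (iii), lift the restriction of $s$ to each sphere and multiply the lifts. The resulting composite $F\to\Omega\ol M\to F$ is the inclusion on each sphere, so it is the identity on homotopy groups.
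\end{proof}

\begin{rem}\label{rem:necessary}
Let $M$ be simply-connected, $n\geq4$ and $N=S^2\times S^{n-2}$. Then $\ol M\vee\ol N\to M\#N$ has a right inverse after looping \cite[Theorem 1.4]{The}. If $\alpha_N$ is null homotopic, a right inverse $F\to\Omega(M\#N)$ can therefore be lifted to $\Omega(\ol M\vee\ol N)$ and projected to $\Omega\ol M$. Hence (A1) holds.
\end{rem}

From now until the end of Section~\ref{sec:twist} the Assumptions are in force. In particular $n\geq3$, and $E$ is simply-connected if $R\neq\Z$. Write $E=\ol E\cup D^m$, with the basepoint $e$ on the boundary of the disc. Let $\Phi$ be the fibre of $\wh E\to E$ over $e$. It is also the fibre of $\ol M\to M$, so it is $(n-2)$-connected.

Trivialise $g$ over $D^n$. By Mather's Cube Lemma \cite{Mat},
\begin{equation}\label{eq:cube}
E\simeq\wh E\cup_{S^{n-1}\times F}(D^n\times F),\qquad E_N\simeq\wh E\cup_{S^{n-1}\times F}(\ol N\times F),
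\end{equation}
and $E_N\to E$ is induced by $\ol N\to D^n$. Fix a based null homotopy $z$ of $\wh\alpha$. It deforms $D^n\times F\to E$ to the constant map at $e$, and so lifts $S^{n-1}\times F\to\wh E$ to a map
\[
b:S^{n-1}\times F\to\Phi.
\]

\begin{defn}
A map $\gamma:A\to\Phi$ is \emph{admissible} if its composite with the quotient map $S^{n-1}\times F\to A$ is homotopic to $b$.
\end{defn}

As $z$ takes place in $\wh E$, the restriction of $b$ to $\ast\times F$ is null homotopic. So admissible maps exist. To vary them, regard a based map $\phi:A\to Z$ as a map $S^{n-2}\wedge F_+\to\Omega Z$, and for a based map $\zeta:F\to\Omega Z$ define $\phi^\zeta:A\to Z$ by
\[
\phi^\zeta(v,x)=\zeta(x)\,\phi(v,x)\,\zeta(x)^{-1}.
\]
For a space $X$ let $LX$ be the fibre of $\Sigma^\infty X_+\to\Sigma^\infty S^0$; a basepoint identifies it with $\Sigma^\infty X$. Applying $L$ to the fibres of $\wh E\to E$ gives a parametrised spectrum $\LL$ over $E$.

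\begin{prop}\label{prop:pushout}
Let $\gamma$ be admissible.
\begin{itemize}
\item[(i)] As a space over $E$, the space $E_N$ is the pushout of $\wh E\xleftarrow{\gamma}A\xrightarrow{f_N\rtimes1}\ol N\rtimes F$, where the last two spaces lie over $e$. Likewise $E$ is the pushout of $\wh E\xleftarrow{\gamma}A\to\{e\}$.
\item[(ii)] The map $\gamma$ induces an equivalence $e_!\Sigma^\infty A\simeq\LL$.
\item[(iii)] For every $\zeta:F\to\Omega\Phi$, the map $\gamma^\zeta$ is admissible.
\end{itemize}
\end{prop}

\begin{proof}
The pushout of $A\leftarrow S^{n-1}\times F\to\ol N\times F$ is $\ol N\rtimes F$. Pasting this to \eqref{eq:cube} gives the first statement of (i), and the second is the case $N=S^n$. Take fibrewise suspension spectra of the second pushout, with disjoint basepoints. Parallel maps in a pushout of spectra have equivalent fibres, which gives (ii). For (iii), the sphere $\gamma^\zeta(-,x)$ is obtained from $\gamma(-,x)$ by dragging its basepoint around $\zeta(x)$. This is a free homotopy that depends continuously on $x$.
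\end{proof}

\section{A Section of $\wh E$ over $\ol E$}\label{sec:section}

Fix an admissible map $\gamma$. A fibration over $E$ is trivial over $D^m$. So a based section $\kappa$ over $\ol E$ restricts on $S^{m-1}$ to a class $\beta(\kappa)$ in $\pi_{m-1}$ of the fibre. Our aim is the following.

\begin{prop}\label{prop:section}
There are a degree one map $\rho:S^{m-1}\to A$, a map $\zeta:F\to\Omega\Phi$, and a based section $\kappa$ of $\wh E\to E$ over $\ol E$ with $\beta(\kappa)=\gamma^\zeta\circ\rho$.
\end{prop}

We use the Goodwillie tower $\{P_jX\}$ of the identity, its layers $D_jX$, and the commutator maps
\[
w_j:(\Sigma^{-1}LX)^{\wedge(j-1)}\wedge LX\to D_jX
\]
of Appendix~\ref{app}. Applying $P_j$ and $D_j$ to the fibres of $\wh E\to E$ gives fibrations $Z_j\to E$, with $Z_0=E$, and parametrised spectra $\D_j$. All sections below are based and defined over $\ol E$. Put $B=\Sigma^{-1}L\Phi$, and let
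\[
v_j:\pi_{m-1}(B^{\wedge(j-1)}\wedge A)\to\pi_{m-1}(D_j\Phi)\to\pi_{m-1}(P_j\Phi)
\]
be induced by $w_j\circ(1\wedge\gamma)$ and the inclusion of the layer.

\subsection{Lifting sections via duality in $E$}

\begin{lem}\label{lem:lift}
Let $1\leq j\leq\ell$, let $\kappa$ be a section of $Z_{j-1}$, and let $y\in\pi_{m-1}(P_j\Phi)$ lift $\beta(\kappa)$. Then $\kappa$ lifts to a section $\kappa'$ of $Z_j$ with $\beta(\kappa')=y+v_j(\theta)$ for some $\theta$.
\end{lem}

\begin{proof}
The map $Z_j\to Z_{j-1}$ is fibrewise principal, and is classified by a map to $\Omega^\infty\Sigma\D_j$. Choose a lift of $\kappa|_{S^{m-1}}$ representing $y$. The obstruction to extending it over $\ol E$ lies in
\[
\pi_0\Gamma(\ol E,S^{m-1};\Sigma\D_j)=\pi_0\Gamma(E,D^m;\Sigma\D_j)\cong\pi_0\Gamma(E;\Sigma\D_j),
\]
where the isomorphism holds as $D_j\Phi$ is connected. Altering the lift by $x\in\pi_{m-1}(D_j\Phi)$ alters the obstruction, up to sign, by the image of $x$ under
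\[
\tau:\pi_{m-1}(D_j\Phi)=\pi_0\Gamma(E,\ol E;\Sigma\D_j)\to\pi_0\Gamma(E;\Sigma\D_j).
\]
So it suffices to show that $\tau\circ(w_j)_*\circ(1\wedge\gamma)_*$ is onto. By Proposition~\ref{prop:pushout}(ii) and the projection formula, $1\wedge\gamma$ induces an equivalence
\[
e_!(B^{\wedge(j-1)}\wedge A)\simeq(\Sigma^{-1}\LL)^{\wedge(j-1)}\wedge\LL.
\]
By Lemma~\ref{lem:w}(ii), the map $w_j$ from this parametrised spectrum to $\D_j$ has a right inverse. Surjectivity now follows from Lemma~\ref{lem:duality} and the naturality of $\tau$.
\end{proof}

Note that (A2) is equivalent to
\begin{equation}\label{eq:range}
m-1\leq(\ell+1)(n-2).
\end{equation}

\begin{lem}\label{lem:first}
There are a degree one map $\rho:S^{m-1}\to A$ and a section $\kappa_1$ of $Z_1$ with $\beta(\kappa_1)=\gamma\circ\rho$ in $\pi_{m-1}(P_1\Phi)$.
\end{lem}

\begin{proof}
Lemma~\ref{lem:lift}, with $j=1$ and $y=0$, gives $\kappa_1$ and a stable class $\rho$. As $A$ is an $(n-2)$-connected suspension, \eqref{eq:range} and Lemma~\ref{lem:desusp} show that $\rho$ is represented by a map.

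By the description of $P_1$ in Appendix~\ref{app}, the maps $\kappa_1$ and $\rho$ form a stable map of pairs $(\ol E,S^{m-1})\to(\wh E,A)$ over $(E,e)$. Both pairs map to $(E,e)$ by homology isomorphisms. So the Hurewicz image of $\rho$ is the image of $[E]$ under the connecting map $H_m(E)\to H_{m-1}(A)$. By \eqref{eq:cube}, this is $[S^{n-1}]\times[F]$.
\end{proof}

Fix this $\rho$. It remains to absorb the terms $v_j(\theta)$ for $j\geq2$.

\subsection{Holonomy}
Put $Y=\Omega\ol E_+\wedge S^{n-2}\wedge F_+$, so that $\Sigma Y=\Omega\ol E_+\wedge A$. Let $\iota:A\to\Sigma Y$ be the inclusion at the constant loop. A section $\kappa$ makes $Z_j|_{\ol E}$ a fibration of based spaces, so $\Omega\ol E$ acts on $P_j\Phi$ by based maps. Define
\[
\psi_\kappa:\Sigma Y\to P_j\Phi,\qquad\psi_\kappa(x,a)=x\cdot\gamma(a).
\]
The same definition applies to a section of $\wh E$ itself. These maps are compatible with the projections in the tower, and $\psi_\kappa\circ\iota\simeq\gamma$.

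\begin{lem}\label{lem:psi}
Let $\kappa$ be a section of $Z_j$, where $j\geq1$.
\begin{itemize}
\item[(i)] The map $\Sigma^\infty Y\to B$ obtained by projecting $\psi_\kappa$ to $P_1\Phi$ is $d$-connected.
\item[(ii)] The map $\psi_\kappa$ lifts to $P_{j+1}\Phi$.
\item[(iii)] If $\kappa'$ and $\kappa''$ are lifts of $\kappa$ to $Z_{j+1}$, then $\psi_{\kappa'}\simeq\psi_{\kappa''}$.
\end{itemize}
\end{lem}

\begin{proof}
\textit{Part (i):} The section identifies $Z_1$ with $\Omega^\infty\LL$ over $\ol E$. So by Proposition~\ref{prop:pushout}(ii), the map is obtained by smashing $S^{n-2}\wedge F_+$ with $\Omega\ol E_+\to\Omega E_+$. The latter map is $(m-2)$-connected, and $m-2\geq d$.

\textit{Part (ii):} The obstruction is a stable map $\Sigma Y\to\Sigma D_{j+1}\Phi$. It vanishes on $\Omega\ol E\times A$, because there $\psi_\kappa$ is the unbased holonomy, which lifts to $\Phi$. The quotient map $\Omega\ol E\times A\to\Sigma Y$ collapses a retract, so it has a stable right inverse. Hence the obstruction is zero.

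\textit{Part (iii):} The two lifts differ by a based section of $\Omega^\infty\D_{j+1}$. Translation by this section is an automorphism of $Z_{j+1}|_{\ol E}$ that carries $\kappa'$ to $\kappa''$ and is the identity over $e$. It therefore identifies the two based actions.
\end{proof}

\subsection{Absorbing the error via duality in $F$}

\begin{lem}\label{lem:absorb}
Let $2\leq j\leq\ell$, let $\kappa$ be a section of $Z_j$, and let $\zeta:F\to\Omega\Sigma Y$ be a based map. For every $\theta\in\pi_{m-1}(B^{\wedge(j-1)}\wedge A)$ there is a based map $\zeta':F\to\Omega\Sigma Y$ such that
\[
\psi_\kappa\circ\iota^{\zeta'\zeta}\circ\rho=\psi_\kappa\circ\iota^\zeta\circ\rho+v_j(\theta),
\]
where $\zeta'\zeta$ is the pointwise product.
\end{lem}

\begin{proof}
\textit{Step 1: the choice of $\zeta'$.} Let $\diag:A\to F_+\wedge A$ be induced by the diagonal of $F$. As $\rho$ has degree one, the slant product with $\diag\circ\rho$ is the cap product with $[F]$. So $\diag\circ\rho$ is an $R$-local Spanier--Whitehead duality, and
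\[
\theta=(u\wedge1)\circ\diag\circ\rho
\]
for some stable map $u:F_+\to B^{\wedge(j-1)}$. The target is connected, so $u$ factors through $F$. By Lemma~\ref{lem:psi}(i) it lifts to $\Sigma^\infty Y^{\wedge(j-1)}$. By \eqref{eq:range} and Lemma~\ref{lem:desusp}, applied to $\Sigma F$ and $\Sigma Y^{\wedge(j-1)}$, the lift comes from a map $F\to\Omega\Sigma Y^{\wedge(j-1)}$. Let $\zeta'$ be its composite with the multiplicative extension of the iterated commutator $Y^{\wedge(j-1)}\to\Omega\Sigma Y$.

\textit{Step 2: the effect on $A$.} Put $\phi=\psi_\kappa\circ\iota^\zeta$. Its projection to $P_1\Phi$ is homotopic to $\gamma$, since conjugation is trivial in the loops on an $H$-space. In the group $[A,P_j\Phi]$ we have $\psi_\kappa\circ\iota^{\zeta'\zeta}=\epsilon+\phi$, where $\epsilon$ is adjoint to the commutator
\[
(v,x)\mapsto[\,\Omega\psi_\kappa(\zeta'(x)),\ \phi(v,x)\,].
\]
By the choice of $\zeta'$, this factors through the map $c$ of Lemma~\ref{lem:w}. By part (i) of that lemma, $\epsilon$ factors through the map $A\to\Omega^\infty D_j\Phi$ that is adjoint, up to a fixed sign, to
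\[
w_j\circ(1\wedge\gamma)\circ(u\wedge1)\circ\diag.
\]
Hence $\epsilon\circ\rho=\pm v_j(\theta)$. Starting with $-\theta$ if necessary, we may take the sign to be positive.

\textit{Step 3: additivity.} The fibre $\Omega^\infty D_j\Phi$ acts on $P_j\Phi$. So the map $A\vee A\to P_j\Phi$ given by $\epsilon$ and $\phi$ extends over $A\times A$. It follows that $(\epsilon+\phi)\circ\rho=\epsilon\circ\rho+\phi\circ\rho$, whether or not $\rho$ is a co-$H$-map.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:section}]
For $1\leq j\leq\ell$ we construct a section $\kappa_j$ of $Z_j$ and a map $\zeta_j:F\to\Omega\Sigma Y$ with
\begin{equation}\label{eq:induction}
\beta(\kappa_j)=\psi_{\kappa_j}\circ\iota^{\zeta_j}\circ\rho.
\end{equation}
For $j=1$ use Lemma~\ref{lem:first}, with $\zeta_1$ constant. Suppose $2\leq j\leq\ell$ and that \eqref{eq:induction} holds for $j-1$. By Lemma~\ref{lem:psi}(ii), $\beta(\kappa_{j-1})$ lifts to $P_j\Phi$. So $\kappa_{j-1}$ has some lift $\kappa'$, by Lemma~\ref{lem:lift}. Apply that lemma again, now with $y=\psi_{\kappa'}\circ\iota^{\zeta_{j-1}}\circ\rho$. This gives a lift $\kappa_j$ with $\beta(\kappa_j)=y+v_j(\theta)$. By Lemma~\ref{lem:psi}(iii), $\psi_{\kappa_j}\simeq\psi_{\kappa'}$. Lemma~\ref{lem:absorb} then gives \eqref{eq:induction} with $\zeta_j=\zeta'\zeta_{j-1}$.

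The fibre of $\Phi\to P_\ell\Phi$ is $(\ell+1)(n-2)$-connected, hence $(m-1)$-connected by \eqref{eq:range}. As $\ol E$ has no cohomology above degree $m$, the section $\kappa_\ell$ lifts to a section $\kappa$ of $\wh E$. Moreover, $\pi_{m-1}(\Phi)\to\pi_{m-1}(P_\ell\Phi)$ is injective. Therefore
\[
\beta(\kappa)=\psi_\kappa\circ\iota^{\zeta_\ell}\circ\rho=\gamma^\zeta\circ\rho,\qquad\text{where }\zeta=\Omega\psi_\kappa\circ\zeta_\ell.\qedhere
\]
\end{proof}

By Proposition~\ref{prop:pushout}(iii) we may replace $\gamma$ by $\gamma^\zeta$, and we do so from now on.

\begin{prop}\label{prop:square}
There is a pushout of spaces over $E$, whose top row lies over $e$:
\begin{equation}\label{eq:square}
\begin{tikzcd}
S^{m-1}\arrow[r,"\rho"]\arrow[d,"f_E"] & A\arrow[d,"\gamma"]\\
\ol E\arrow[r,"\kappa"] & \wh E.
\end{tikzcd}
\end{equation}
\end{prop}

\begin{proof}
The square commutes over $E$ by Proposition~\ref{prop:section}. The cofibres of both columns map to $E$ by equivalences, the right one by Proposition~\ref{prop:pushout}(i). So the map from the pushout to $\wh E$ is a map under $A$ that becomes an equivalence on coning off $A$. As $A$ is simply-connected, this map is an isomorphism on fundamental groups and on homology with all local coefficients.
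\end{proof}

\section{The Twisting of a Sphere Fibration}\label{sec:twist}

In this section $F=S^q$, where $q=2k-1\leq n-3$. To fix signs, $\langle\omega,s\rangle$ is the class of the holonomy $S^q\to\Omega M\to SG$ of $\omega$ in $\pi_q(SG)\cong\pi^S_q$. We identify $\pi^S_q$ with $\pi_{m-1}(S^{n-1})$ by smashing on the left with $S^{n-1}$.

From now on put $\omega=\nu_M-\xi$, and use the same letter for its pullbacks. Let $s\in\pi_{2k}(M)$ be the projection of the null homotopy $z$.

\subsection{Identifying $\rho$}

\begin{prop}\label{prop:twist}
We have $\pr\circ\rho=\langle\nu_M-\xi,s\rangle$.
\end{prop}

\begin{proof}
Consider the natural map $i:\Sigma^\infty S^q=LF\to\Sigma^\infty F_+$. Apply it to all fibres of $g$, smash with $\omega$, and take the colimit over $M$. This gives a map of Thom spectra $\Sigma^qM^{\nu_M}\to E^\omega$, which is compatible with restriction to $\ol M$. Precomposing with a degree one map $S^n\to M^{\nu_M}$ gives
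\[
\lambda:S^m\to E^\omega.
\]
We compute the image of $\lambda$ in $E^\omega/\wh E^\omega$ in two ways. By \eqref{eq:cube}, any trivialisation of $\omega$ over $D^n\times F$ identifies this quotient with $S^n\wedge F_+$.

In the trivialisation pulled back from $D^n$, the image is $1\wedge i$ by construction. The trivialisation given by $z$ differs from this one by the holonomy $h:F\to SG$ along $s$. This induces a stable self-equivalence $\tilde h$ of $F_+$. It is the identity on homology, and its composite with $F_+\to S^0$ is $h$, viewed as a stable cohomotopy class. So in the second trivialisation the image of $\lambda$ is $1\wedge(\tilde h\circ i)$. This has degree one, and its projection to $S^n$ is $\langle\omega,s\rangle$.

On the other hand, the second trivialisation is the one used to place $A$ over $e$. So by \eqref{eq:square}, the quotient map factors as
\[
E^\omega\to E^\omega/\ol E^\omega=S^m\xrightarrow{\Sigma\rho}\Sigma A=E^\omega/\wh E^\omega.
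\]
The image of $\lambda$ is thus a multiple of $\Sigma\rho$. Comparing degrees, it equals $\Sigma\rho$.
\end{proof}

As $\lambda$ has degree one, its composite with the Thom diagonal $E^\omega\to E^\omega\wedge E_+$ is a Spanier--Whitehead duality, by Poincar\'e Duality and the Thom isomorphism. Under this duality the pinch map $E\to S^m$ corresponds to the inclusion of a fibre $\Sp\to E^\omega$.

\subsection{Detecting the twisting}
The set $\Delta$ is a coset of the submodule
\[
K=\{\langle\omega,g\circ x\rangle\mid x\in\pi_{2k}(E)\}\subseteq\pi^S_q.
\]
Write $X_\delta=E\#\G^{2k}_{t_\delta}(N)$.

\begin{prop}\label{prop:detect}
Let $M$, $N$ and $R$ be as in Theorem~\ref{thm:sphere}(ii). If $X_\delta\simeq X_{\delta'}$, then $\delta'\equiv a\delta$ modulo $K$ for some unit $a\in R$.
\end{prop}

\begin{proof}
The space $X_\delta$ is the pushout of $\ol E\leftarrow S^{m-1}\to\ol N\rtimes S^q$. By \eqref{eq:compare}, this diagram maps to $\ast\leftarrow S^{n-1}\to\ol N$, using $-\delta$ in the middle and the projection on the right. We obtain a map $\mu:X_\delta\to N$. Let $\chi_\delta$ be the stable class of its composite with the pinch map $N\to S^n$. Then $\chi_\delta$ is the pullback of $-\delta$ along the pinch map $X_\delta\to S^m$.

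\textit{Step 1: the kernel of $\{S^m,S^n\}\to\{X_\delta,S^n\}$ is $K$.} As $N$ is a product of spheres, $f_N\rtimes1$ is stably trivial. So the kernel is the same as that of $\{S^m,S^n\}\to\{E,S^n\}$. By duality this is the kernel of $\pi^S_q\to\pi_q(E^\omega)$, which is the image of the boundary map from $\pi_{q+1}(E^\omega/\Sp)$. Since $\pi_*(E)$ injects into $\pi_*(M)$, the space $E$ is $q$-connected. Hence $\pi_{q+1}(E^\omega/\Sp)\cong H_{q+1}(E)\cong\pi_{q+1}(E)$, and the boundary map sends $x$ to $\pm\langle\omega,g\circ x\rangle$.

An equivalence $h:X_\delta\to X_{\delta'}$ commutes with the pinch maps up to a unit. So by Step 1 it suffices to show that $h^*\chi_{\delta'}$ is a unit multiple of $\chi_\delta$.

\textit{Step 2: the torus.} Here $\mu$ and its analogue $\mu'$ are isomorphisms on fundamental groups, and $N$ is aspherical. So $\mu'\circ h$ and $\mu$ differ by a self-equivalence of $N$, and $h^*\chi_{\delta'}=\pm\chi_\delta$.

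\textit{Step 3: the product of $2$-spheres.} As $\pi^S_1=0$ over $R$, we may assume that $q\geq3$, so $n\geq6$. Then $\mu^*$ is bijective on $H^2$ and injective on $H^4$. Let $u_i:X_\delta\to S^2$ be the coordinates of $\mu$, and let $u_i'$ be those of $\mu'$. A class in $H^2(X_\delta)$ with square zero is a multiple of a single $u_i$. Thus, after reordering, $u_i'\circ h$ and $a_iu_i$ agree in cohomology for some units $a_i$.

The action map and the projection identify $S^3\times S^2$ with the pullback of $S^2\to\mathbb{C}P^\infty\leftarrow S^2$. So $u_i'\circ h$ is obtained by acting on $a_iu_i$ with some map $y_i:X_\delta\to S^3$. Let $y$ and $u$ be the two projections from $S^3\times S^2$. In stable cohomotopy the action map is $u+\eta y+\varepsilon yu$ for some $\varepsilon\in\pi^S_3$, and $\eta=0$ over $R$. As $\chi_\delta$ is the product of the $u_i$, we get
\[
h^*\chi_{\delta'}=\pm\chi_\delta\cdot\prod_ia_i(1+\varepsilon y_i).
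\]
Finally $\chi_\delta\cdot y_i=0$. Indeed, this product factors through a map $X_\delta\to S^m\wedge X_\delta$, whose target is $m$-connected.
\end{proof}

\section{Proof of the Main Theorem}\label{sec:proof}

\begin{proof}[Proof of the Main Theorem]
By Propositions~\ref{prop:square} and~\ref{prop:pushout}(i), both squares in
\[
\begin{tikzcd}
S^{m-1}\arrow[r,"\rho"]\arrow[d,"f_E"] & A\arrow[r,"f_N\rtimes1"]\arrow[d,"\gamma"] & \ol N\rtimes F\arrow[d]\\
\ol E\arrow[r,"\kappa"] & \wh E\arrow[r] & E_N
\end{tikzcd}
\]
are pushouts over $E$, and the left square does not depend on $N$. The top row attaches the top cell of $\G^F_\rho(N)$, which is a Poincar\'e Duality complex by Lemma~\ref{lem:PD}. So the outer rectangle gives $E_N\simeq E\#\G^F_\rho(N)$. The map to $E$ is the collapse map because the top row lies over $e$. This proves (i). Part (ii) holds because $\alpha_N$ factors through $\wh\alpha$. It implies that $\Omega(M\#N)\simeq F\times\Omega E_N$, giving (iii).
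\end{proof}

The dimension statement in Theorem~\ref{thm:sphere} comes from the following observation.

\begin{lem}\label{lem:dim}
Let $M$ be simply-connected. Suppose that some class in $H^{2k}(M;R)$ evaluates to a unit on a map $s:S^{2k}\to M$. Then $n\geq2k+2$ or $M\simeq S^{2k}$.
\end{lem}

\begin{proof}
We have $n\geq2k$, and $n\neq2k+1$ since $H^{n-1}(M)\cong H_1(M)=0$. If $n=2k$ then $s$ has unit degree. It is then onto in homology by duality, so it is an equivalence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sphere}]
The Euler class of $g$ evaluates to a unit on any $s$ with $\partial s=1$, so Lemma~\ref{lem:dim} gives the assertion about $n$. If $n\geq2k+2$ then (A2) holds with $\ell=1$. Any $s$ with $\partial s=1$ lifts to $\pi_{2k}(\ol M)\cong\pi_{2k}(\wh E,F)$, so it is the projection of a null homotopy $z$ of $\wh\alpha$. Run the proof of the Main Theorem with this $z$. By Proposition~\ref{prop:twist} and \eqref{eq:compare}, the resulting gyration is $\G^{2k}_{t_\delta}(N)$ with $\delta=\langle\xi-\nu_M,s\rangle$. This proves (i). Part (ii) follows from (i) and Proposition~\ref{prop:detect}.
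\end{proof}

\begin{rem}
The case $M\simeq S^{2k}$ has to be excluded. A null homotopy of $\alpha_N$ would then give a map $S^{2k}\to N$ of unit degree, which does not exist if $N$ is a product of two spheres.
\end{rem}

\section{Applications}\label{sec:apps}

The first two applications use the formula for the twisting. The other two concern fibres of large dimension.

\subsection{Circle Fibrations and Projective Spaces}
Let $R=\Z$, $k=1$ and $n\geq4$. A stable spherical fibration over $S^2$ is detected by $w_2$, and $w_2(\xi)$ is the reduction of the Euler class. So $\langle\xi-\nu_M,s\rangle=(1+\langle w_2(M),s\rangle)\eta$. The classes with $\partial s=1$ generate $\pi_2(M)$. Hence $\Delta=\{\eta\}$ if $w_2(M)$ vanishes on $\pi_2(M)$, and $0\in\Delta$ otherwise. This extends the rule of \cite{Dua,GR} from smooth manifolds to Poincar\'e Duality complexes.

For the Hopf fibration over $\mathbb{C}P^r$ or $\mathbb{H}P^r$, with $r\geq2$, the tangent bundle restricts stably to $(r-1)\xi$ on the bottom cell. So $\delta$ is $r$ times a generator of $\pi^S_1$ or $\pi^S_3$, in agreement with \cite{HT2}.

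\subsection{The Primes Needed to Remove the Twisting}

\begin{thm}
Let $p$ be an odd prime dividing the order of the stable $(2k-1)$-stem. There is a fibration satisfying the hypotheses of \cite{CT}, and a simply-connected manifold $N$, for which $E_N\not\simeq E\#\G^{2k}_0(N)$ after localising at $p$.
\end{thm}

\begin{proof}
Take an even $n\geq4k+2$. Let $M$ be the total space of an $S^{n-2k}$-fibration over $S^{2k}$ whose stable class $\vartheta$ has order $p$. Then $M$ is $(2k-1)$-connected, $H_{2k}(M)\cong\Z$, and $\nu_M$ is the pullback of $-\vartheta$. Let $g$ be the pullback of the unit tangent bundle of $S^{2k}$. This is stably trivial and has Euler number $2$, so $\alpha$ is null homotopic away from $2$. At $p$ we have $\Delta=\{\vartheta/2\}$, which does not contain $0$. Apply Theorem~\ref{thm:sphere}(ii) with $N=(S^2)^{n/2}$.
\end{proof}

In contrast, for a linear sphere bundle over a smooth manifold, $\Delta$ lies in the image of $J$. It is then enough to invert the primes $p$ for which $p-1$ divides $k$.

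\subsection{Rational Fibrations}
The next result removes both the loops and the conditions on cohomology generators from the splitting in \cite{Che}.

\begin{thm}
Let $R=\Q$. If $\alpha$ is null homotopic and $M$ is not a rational sphere, then the conclusions of the Main Theorem hold, whatever the fibre.
\end{thm}

\begin{proof}
Here $n\geq4$, so (A2) holds. If $H^*(M;\Q)$ needs at least two generators, then $\Omega\ol M\to\Omega M$ has a right homotopy inverse by the theorem of Halperin and Lemaire \cite{HL}. So (A1) holds by Lemma~\ref{lem:null}(i). Otherwise the even degree part of $\pi_*(M)$ has dimension at most one. The finite $H$-space $F$ is rationally a product of odd spheres, and $\pi_{*+1}(M)\to\pi_*(F)$ is onto. So $F$ is a point, where (A1) is trivial, or a single sphere, where Theorem~\ref{thm:sphere} applies.
\end{proof}

\subsection{Principal Bundles}

\begin{thm}
Let $G$ be a product of circles and compact simply-connected simple Lie groups. Suppose that $R$ inverts every prime smaller than the Coxeter number of a simple factor. Let $E\to M$ be a principal $G$-bundle with $\alpha$ null homotopic, where $M$ is simply-connected and is not an even dimensional $R$-local sphere. Then $E_N\simeq E\#X$ over $E$, for some Poincar\'e Duality complex $X$.
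\end{thm}

\begin{proof}
Theorem~\ref{thm:sphere} covers the circle. Let $G$ be simple, of rank $r$ and Coxeter number $h$. By \cite{Ser,Kum}, $G$ is $R$-locally a product of odd spheres, the largest being $S^{2h-1}$. The inclusion of this sphere is $\partial s$ for some $s\in\pi_{2h}(M)$. The top polynomial generator of $H^*(BG;R)$ evaluates to a unit on $s$, so $n\geq2h+2$ by Lemma~\ref{lem:dim}. Then (A1) holds by Lemma~\ref{lem:null}(iii). Also (A2) holds with $\ell=h-1$, since
\[
d=r(h+1)\leq(h-1)(h+1)<(h-1)(n-2).
\]

In general write $G=G'\times G''$, where $G''$ is a single factor, and let $E'=E/G''$. The bundles $E'\to M$ and $E\to E'$ both have null homotopic fibre inclusions. By induction $E'_N\simeq E'\#X'$ over $E'$. So $E_N$ is the pullback of $E\to E'$ along the collapse map $E'\#X'\to E'$. As $E'$ has Euler characteristic zero, it is not an even dimensional sphere, and the case of a single factor applies.
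\end{proof}

For example, let $n=2r+4$ and let $M$ be the connected sum of the manifolds $S^{2i}\times S^{n-2i}$ for $2\leq i\leq r+1$. Retract $M$ onto $\bigvee_iS^{2i}$ and map this wedge to $BSU(r+1)$ by generators of the homotopy groups. Away from the primes $p\leq r$, the resulting bundle has null homotopic fibre inclusion, by the argument for Lemma~\ref{lem:null}(iii). Here the dimension of the fibre is quadratic in that of the base.

\appendix
\section{The Goodwillie Tower}\label{app}

We use the following facts about the Goodwillie tower $X\to\cdots\to P_1X\to P_0X=\ast$ of the identity functor \cite{Goo,Joh}. For unbased spaces see \cite[Section 6.1]{Lur}.
\begin{itemize}
\item The space $P_1X$ is the fibre of $\Omega^\infty\Sigma^\infty X_+\to\Omega^\infty\Sigma^\infty S^0$ over the unit. For based $X$ it is $\Omega^\infty LX$.
\item For $j\geq1$, the space $P_jX$ is naturally the fibre of a map $P_{j-1}X\to\Omega^\infty\Sigma D_jX$. Here $D_jX=(\mathcal{W}_j\wedge(LX)^{\wedge j})_{h\Sigma_j}$, and $\mathcal{W}_j$ is non-equivariantly a wedge of $(j-1)!$ copies of $S^{1-j}$.
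\item If $X$ is $r$-connected and $r\geq1$, then the fibre of $X\to P_jX$ is $(j+1)r$-connected.
\item Finitary $j$-homogeneous functors of based spaces, and of spectra, are equivalent to spectra with $\Sigma_j$-action, by taking coefficients.
\end{itemize}

Let $X$ be based and let $j\geq2$. Put $\Lambda=\Omega P_jX$, modelled functorially by a topological group, and set
\[
T_jX=\Omega\Sigma(\Lambda^{\wedge(j-1)})\wedge\Lambda.
\]
Extend the left-normed iterated commutator $\Lambda^{\wedge(j-1)}\to\Lambda$ multiplicatively over $\Omega\Sigma(\Lambda^{\wedge(j-1)})$, and take its commutator with the last factor. This defines a natural map $c:T_jX\to\Lambda$. The projection $\Lambda\to\Omega^\infty\Sigma^{-1}LX$ and the evaluation $\Sigma^\infty\Omega\Sigma\to\Sigma^\infty$ define a second natural map
\[
\sigma:T_jX\to\Omega^\infty(\Sigma^{-1}LX)^{\wedge j}.
\]
The first lemma is a form of the familiar relation between the layers and Whitehead products; compare \cite{CS}.

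\begin{lem}\label{lem:w}
There are maps $w_j:(\Sigma^{-1}LX)^{\wedge(j-1)}\wedge LX\to D_jX$, natural in the spectrum $LX$, with $w_1$ the identity and with the following properties.
\begin{itemize}
\item[(i)] For $j\geq2$, the map $c$ is homotopic to the composite
\[
T_jX\xrightarrow{\sigma}\Omega^\infty(\Sigma^{-1}LX)^{\wedge j}\xrightarrow{w_j}\Omega^\infty\Sigma^{-1}D_jX\to\Omega P_jX.
\]
\item[(ii)] If $j!$ is invertible in $R$, then $w_j$ has a natural right inverse on $R$-local spectra.
\end{itemize}
\end{lem}

\begin{proof}
If $X$ is $r$-connected with $r$ large, the Freudenthal Theorem shows that $\sigma$ is $((j+1)r-C)$-connected, for a constant $C$ independent of $r$. So $P_j\sigma$ is an equivalence \cite[Proposition 1.6]{Goo}. The target of $\sigma$ is $j$-homogeneous, so it is the $j$-excisive approximation of $T_j$. As $\Omega P_j$ is $j$-excisive, $c$ factors naturally through $\sigma$. A map from a $j$-homogeneous functor to $\Omega P_{j-1}$ is null, so the factorisation lifts to $\Omega^\infty\Sigma^{-1}D_j$. This map of homogeneous functors corresponds to a $\Sigma_j$-map
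\[
w:(\Sigma_j)_+\wedge S^{1-j}\to\mathcal{W}_j,
\]
which defines $w_j$ and proves (i).

For (ii), take the $j$-th cross effect of the identity on $j$ copies of $S^r$, with $r$ large. Its homotopy group in degree $j(r-1)+1$ is $\pi_{1-j}(\mathcal{W}_j)$. By Hilton's Theorem and the Jacobi identity, this group is generated by the left-normed Whitehead products of the $j$ inclusions, taken in all orders. By (i) these lie in the image of $w$. So $w$ is onto on $\pi_{1-j}$, and hence has a non-equivariant right inverse. Once $j!$ is inverted, homotopy classes of $\Sigma_j$-maps are the invariant non-equivariant classes. Averaging therefore gives an equivariant right inverse.
\end{proof}

The second lemma is proved by a standard eigenvalue argument.

\begin{lem}\label{lem:desusp}
Suppose that $\ell!$ is invertible in $R$. Let $Z$ be an $r$-connected $R$-local suspension, where $r\geq1$, and let $U$ be a suspension of dimension at most $(\ell+1)r+1$. Then $[U,Z]\to\{U,Z\}$ is onto.
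\end{lem}

\begin{proof}
The map $[U,Z]\to[U,P_\ell Z]$ is onto by connectivity, and $[U,P_1Z]=\{U,Z\}$. So it suffices to show that, for $2\leq j\leq\ell$, the obstruction homomorphism
\[
o:[U,P_{j-1}Z]\to\{U,\Sigma D_jZ\}
\]
is zero. For $1\leq i\leq j$, let $H_i$ be the kernel of $[U,P_{j-1}Z]\to[U,P_{i-1}Z]$. Then $H_1$ is the whole group, $H_j$ is trivial, and $H_i/H_{i+1}$ is naturally a subquotient of $\{U,D_iZ\}$.

By Lemma~\ref{lem:w}(ii), the degree $t$ self-map of the suspension $Z$ acts on $D_iZ$ by $t^i$ for $i\leq\ell$. Suppose that $i<j$, that $o$ vanishes on $H_{i+1}$, and that $x\in H_i$. Naturality gives $(t^j-t^i)\,o(x)=0$ for all $t\in\Z$. A prime $p$ that is not invertible in $R$ exceeds $j$, so it does not divide $t^j-t^i$ when $t$ is a primitive root modulo $p$. These integers therefore generate the unit ideal of $R$, and $o(x)=0$. Downward induction on $i$ completes the proof.
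\end{proof}

\end{document}
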